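\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{grauertthm}{Theorem (Grauert)}
\newtheorem*{schejathm}{Theorem (Scheja)}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PRes}{PRes}

\begin{document}
\title[Matrix factorizations via transversal divisors]
{Matrix factorizations of flops via transversal divisors}
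\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A flop replaces a curve in a threefold by another curve, and leaves the rest
of the threefold alone.  Both curves contract to the same singular point, so
the two sides of the flop ought to be visible in the algebra of that point.
For the ordinary double point $uv=ab$ this is a familiar matter: the equation
is a $2\times2$ determinant, and the two small resolutions record the ratio of
the rows and the ratio of the columns.

Curto and Morrison \cite{CM} proposed that a similar picture holds for every
simple flop.  If the flop has length $\ell$ and the singular point has
equation $x^2+g=0$, there should be a factorization
\[
(xI_{2\ell}-\Xi)(xI_{2\ell}+\Xi)=(x^2+g)I_{2\ell}
\]
whose two factors, when blown up, give the two sides of the flop.  This is
the content of their Conjectures 1 and 2; their Conjecture 3 makes the same
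prediction for the simultaneous partial resolutions of a rational double
point.  The main theorem of \cite{CM} establishes the first two conjectures
for $\ell\le2$, and the third for types $A$ and $D$.  Its proof combines the
classification of flops \cite{KM} with the invariant theory of Weyl groups
and with calculations in coordinate charts.

The conjectures have since been proved in general by Gustavsen and Ile
\cite{GI}.  They first realize each partial resolution of a rational surface
singularity as the blowup of a module, and then reach higher dimensions by
comparing the deformation functors of the surfaces, with and without their
modules.  Karmazyn \cite{Kar2} gave another proof for the six diagrams which
occur in the classification.  It rests on Van den Bergh's tilting bundles
\cite{VdB}, on the reconstruction of a variety as a moduli space of quiver
representations \cite{Kar1}, and on a calculation of the matrices.  More
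recently, Tomonaga \cite{Tom} has recovered crepant models of relative
dimension one as blowups of modules, again in the setting of tilting theory.

In this paper we give a short direct proof of all three conjectures, for all
lengths and all types.  Cut the exceptional curve transversally by a small
divisor $D$.  The ring of functions on $D$ has $\ell$ generators as a module
on the singular hypersurface.  Since that ring is Cohen--Macaulay, the
relations among the generators form a free module of rank $2\ell$ over the
functions not involving $x$.  Multiplication by $x$ on the relations is, up
to sign and transpose, the matrix $\Xi$.  A single observation, that certain
subschemes of the exceptional fiber carry only constant functions, both
counts the generators and identifies the blowup.  Dimension plays no role, so
threefolds and versal families are handled at once.  We do not deform any
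modules, and we use neither the classification of flops nor Grothendieck
duality nor tilting theory.  The McKay correspondence appears only at the
end, to recognize the restriction of our factorization to a surface.

The module we construct is not new.  On a surface, the relation between a
reflexive module and a transversal curve goes back to Artin and Verdier
\cite{AV}.  It was developed by Wunram \cite{Wun}, and by Fern\'andez de
Bobadilla and Romano-Vel\'azquez \cite{FR}, who build modules from curves
with chosen generators as we do.  In higher dimensions the resulting vector
bundle is the one used by Van den Bergh \cite{VdB}.  Viewing $x$ as a matrix
is Kn\"orrer's idea \cite{Kn}, and the description of a flop by $x\mapsto-x$
is taken from \cite{Kol}.  Our contribution is to carry out the
Artin--Verdier construction directly on the total space, where elementary
arguments give everything the conjectures ask for.

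Section~\ref{sec:mf} contains the linear algebra we need.  In
section~\ref{sec:small} we place flops and simultaneous partial resolutions
in a common setting.  In section~\ref{sec:main} we try out the construction
on $A_{n-1}$ and state the Main Theorem.  The proof is in
section~\ref{sec:proof}, except for two supplements about the versal family,
which occupy section~\ref{sec:versal}.

\section{Double covers and their matrix factorizations}\label{sec:mf}

Let $S=\C\{z_1,\dots,z_d\}$, and let $X$ be a normal hypersurface germ with
local ring
\[
R=S[x]/(x^2+g)=S\oplus Sx,\qquad g\in S,\quad g(0)=0 .
\]
We write $\fm$ for the maximal ideal of $R$, and $\sigma$ for the involution
$x\mapsto-x$.  A {\em matrix factorization} \cite{Eis} of $x^2+g$ is a pair
of square matrices with $\Phi\Psi=\Psi\Phi=(x^2+g)I$.  The following is a
form of Kn\"orrer's observation \cite{Kn}.

\begin{lemma}\label{lem:mf}
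Let $K$ be an $R$-module which is free over $S$, with basis
$k_1,\dots,k_{2\ell}$.  Define a matrix $\Xi$ over $S$ by
$xk_i=-\sum_j\Xi_{ij}k_j$, and put
\begin{equation}\label{eq:mf}
\Phi=xI_{2\ell}-\Xi,\qquad \Psi=xI_{2\ell}+\Xi .
\end{equation}
Then $(\Phi,\Psi)$ is a matrix factorization of $x^2+g$, and the cokernels of
$\Phi$ and $\Psi$ on $R^{2\ell}$ are maximal Cohen--Macaulay modules of rank
$\ell$.  Moreover, $\Psi$ presents $\Hom_R(K,R)$ with respect to generators
$m_j$ satisfying $m_j(k_i)=\Phi_{ij}$.
\end{lemma}

\begin{proof}
Since $x^2=-g$ on $K$, we have $\Xi^2=-gI$, which is the first assertion.
Each cokernel is $S^{2\ell}$ with $x$ acting as $\pm\Xi$, so it has depth $d$
and has rank $\ell$ over $R$.  Taking the coefficient of $x$ gives an
$R$-linear isomorphism $\Hom_R(K,R)\to\Hom_S(K,S)$, whose inverse sends
$\lambda$ to $k\mapsto x\lambda(k)+\lambda(xk)$.  Let the $m_j$ correspond to
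the basis dual to the $k_j$.  Then $m_j(k_i)=\Phi_{ij}$, and
$xm_j=-\sum_i\Xi_{ij}m_i$, as required.
\end{proof}

The {\em Grassmann blowup} of $\Psi$, or of the module $\coker\Psi$, is the
closure in $X\times\Gr(\ell,2\ell)$ of the graph of $q\mapsto\im\Psi_q$.
Here $q$ ranges over any dense Zariski open set on which $\Psi$ has rank
$\ell$.\footnote{One can also use $\ker\Psi_q$, as is done in the
computations of \cite{CM}.  Since $\ker\Psi_q=\im\Phi_q$ for general $q$, our
results hold in that convention after $\Xi$ is replaced by $-\Xi$.}
The closure is given its reduced structure, and is not normalized.  Because
$\Phi=-\sigma^*\Psi$, if $\pi:Y\to X$ is the Grassmann blowup of $\Psi$, then
$\sigma\pi:Y\to X$ is the Grassmann blowup of $\Phi$.

\section{Small contractions}\label{sec:small}

We represent $X$ by a neighborhood of the origin, which we shrink whenever
convenient.  By a {\em small contraction of length $\ell$} we mean a proper
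map $\pi:Y\to X$ from a normal Cohen--Macaulay space, such that
\begin{enumerate}
\item[(i)] $\pi$ is an isomorphism over $U=X-\Sigma$, where $\Sigma$ is an
analytic subset of codimension at least $3$ and $\pi^{-1}(\Sigma)$ has
codimension at least $2$;
\item[(ii)] the fiber $F$ defined by $\fm\cO_Y$ is supported on an
irreducible curve $C$, and $\cO_F$ has length $\ell$ at the generic point of
$C$.
\end{enumerate}
The conjectures concern two sources of such maps.

The first is a {\em simple flop} $Y\dashrightarrow Y^+$.  Here $Y$ and $Y^+$
are normal Gorenstein threefolds, each of which contracts a smooth rational
curve to the origin of $X$ and is otherwise isomorphic to $X$.  Further,
there is a relatively ample divisor $H$ on $Y$ such that the transform of
$-H$ is relatively ample on $Y^+$.  As in \cite{CM}, the equation of $X$ has
the form $x^2+g$; this is automatic when $Y$ is terminal \cite{Reid,Kol}.
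Condition (i) holds with $\Sigma=\{0\}$, and (ii) is the definition of the
length of the flop.

Let us recall from \cite{Kol} why $Y^+\to X$ is the map $\sigma\pi:Y\to X$.
Regarding $H$ as a Weil divisor on $X$, we have
\[
Y=\Proj\bigoplus_{n\ge0}\cO_X(nH),\qquad
Y^+=\Proj\bigoplus_{n\ge0}\cO_X(-nH).
\]
The divisor $H+\sigma H$ is pulled back from the smooth germ $X/\sigma$, so
it is principal.  Hence $\sigma$ exchanges the two graded algebras.

The second source is a rational double point $X_0$, together with a vertex
$v$ of its Dynkin diagram.  Let $\ell$ be the coefficient of $v$ in the
maximal root, and let $Y_0\to X_0$ be the partial resolution which extracts
only the curve $E_v$.  The following standard data enter into the statement
of Conjecture 3; see \cite{Pin,Slo,KM}.  The space $\PRes$ is an affine space,
finite over the base of the versal deformation of $X_0$.  The pullback of
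that deformation is a hypersurface
\[
\cX=\{x^2+g(y,z,s)=0\}\subset\C^3\times\PRes ,
\]
which is weighted homogeneous with positive weights and has smooth general
fiber.  There is a projective $\C^*$-equivariant map $\pi:\cY\to\cX$, with
$\cY$ flat over $\PRes$, which restricts to a normal partial resolution of
each fiber and to $Y_0\to X_0$ at $s=0$.  The two {\em simultaneous partial
resolutions} are $\pi$ and its flop $\sigma\pi$.

Near the origin, this $\pi$ is a small contraction of length $\ell$.  Indeed,
$\cX$ and $\cY$ are normal and Cohen--Macaulay, being flat families of normal
surfaces over a smooth base.  Let $\Sigma$ be the set of singular points of
the fibers of $\cX$.  It has finite fibers over a proper subvariety of
$\PRes$, and the fibers of $\pi$ have dimension at most one; this gives (i).
Finally, $F$ is also the fiber of $Y_0\to X_0$.  On the minimal resolution of
$X_0$, the maximal ideal defines the fundamental cycle \cite{Art}, which is
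the maximal root; this gives (ii).

We will use two classical facts about coherent sheaves, both of which can be
found in \cite[Chapters II and III]{BS}.

\begin{grauertthm}
If $\pi$ is proper and $\cF$ is coherent, then $R^i\pi_*\cF$ is coherent, and
its stalk at $q$ vanishes for $i>\dim\pi^{-1}(q)$.
\end{grauertthm}

\begin{schejathm}
Let $\cF$ be locally free on a Cohen--Macaulay complex space $Z$, and let
$Z'\subset Z$ be an analytic subset of codimension at least $c$.  Then
$H^i(Z,\cF)\to H^i(Z-Z',\cF)$ is bijective for $i\le c-2$ and injective for
$i=c-1$.
\end{schejathm}

Given a small contraction and a coherent sheaf $\cF$ on $Y$, we write
$H^i(\cF)$ for the finite $R$-module $(R^i\pi_*\cF)_0$.  Since $H^2$ is always
zero, the vanishing of $H^1$ passes from a sheaf to its quotients.  The next
lemma is standard; for the case $T=F$ of (c), compare \cite[\S2]{GI}.

\begin{lemma}\label{lem:coh}
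Let $\pi:Y\to X$ be a small contraction.
\begin{enumerate}
\item[(a)] $H^0(\cO_Y)=R$ and $H^1(\cO_Y)=0$.
\item[(b)] If $\cF$ is locally free, then
$H^0(\cF^\vee)=\Hom_R(H^0(\cF),R)$.
\item[(c)] Let $T\subset F$ be a nonempty closed subscheme whose ideal
$\cI_T\subset\cO_Y$ is a quotient of a coherent sheaf with $H^1=0$.  Then
$H^0(\cO_T)=\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a Stein neighborhood of $0\in X$, and apply Scheja's theorem to
both $V$ and $\pi^{-1}V$.  It shows that they have the same functions as
$V\cap U$, and that
\[
H^1(\pi^{-1}V,\cO)\hookrightarrow H^1(V\cap U,\cO)=H^1(V,\cO)=0 .
\]
This proves (a).  It also shows that a homomorphism $\cF\to\cO$ over
$V\cap U$ extends uniquely to a section of $\cF^\vee$ over $\pi^{-1}V$, and
(since functions extend) uniquely to a homomorphism $\pi_*\cF\to\cO_X$ over
$V$.  Taking stalks gives (b).  In (c) we have $H^1(\cI_T)=0$, so
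$R\to H^0(\cO_T)$ is surjective, and its kernel is $\fm$.
\end{proof}

\section{Transversal divisors}\label{sec:main}

We begin with the $k^{\text{th}}$ vertex of $A_{n-1}$, for which $\ell=1$.
The family $\cX$ is
\[
x^2-y^2=a(z)b(z),
\]
where $a$ and $b$ are monic polynomials of degrees $k$ and $n-k$ depending on
$s$.  One chart of $\cY$ is given by $(x+y)t=a$ and $x-y=bt$, and $t$ is a
coordinate on $C$.  The divisor $t=0$ has local ring $R/K$, where
$K=(x-y,a)$.  The elements $k_1=x-y$ and $k_2=a$ are a basis of $K$ over $S$,
and
\[
xk_1=-yk_1+bk_2,\qquad xk_2=ak_1+yk_2 .
\]
Lemma~\ref{lem:mf} therefore produces
\[
\Psi=\begin{bmatrix}x+y&-b\\-a&x-y\end{bmatrix},
\]
and the equations of our chart reappear as $[\,t\ \ 1\,]\,\Psi=0$.

The same recipe works in general, once the ideal of the divisor is replaced
by the module of relations among $\ell$ functions on it.  It leads to the
following result, whose three parts contain the three conjectures of
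\cite{CM}.

\begin{maintheorem}\quad
\begin{enumerate}
\item For a simple flop of any length $\ell$, the threefolds $Y$ and $Y^+$
are the Grassmann blowups of maximal Cohen--Macaulay modules $M$ and $M^+$ of
rank $\ell$ on the germ $X$.
\item In any coordinates in which $X$ has equation $x^2+g=0$, there is a
$2\ell\times2\ell$ matrix factorization of the form \eqref{eq:mf}, with $\Xi$
independent of $x$ and $\Xi(0)=0$, such that $M=\coker\Psi$ and
$M^+=\coker\Phi$.
\item For any rational double point, and any vertex with coefficient $\ell$
in the maximal root, the equation of $\cX$ has a $2\ell\times2\ell$ matrix
factorization of the form \eqref{eq:mf}, with $\Xi$ polynomial in $y,z,s$,
such that the Grassmann blowups of $\Psi$ and $\Phi$ are the two simultaneous
partial resolutions.  At $s=0$ it presents the Gonzalez-Sprinberg--Verdier
module of the vertex.
\end{enumerate}
\end{maintheorem}

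\begin{remarks}\quad
\begin{enumerate}
\item The main theorem of \cite{CM} corresponds to the cases $\ell\le2$ of
the first two parts and the cases $A_{n-1}$ and $D_n$ of the third.  The
calculations there also yield closed formulas for $\Xi$ in type $D_n$, which
we do not rederive.
\item The condition $\Xi(0)=0$ says that the factorization has no trivial
summand.  It is therefore the one attached to $M$ by Eisenbud's
correspondence \cite{Eis}, and the size $2\ell$ cannot be reduced.
\end{enumerate}
\end{remarks}

\section{The matrix factorization of a small contraction}\label{sec:proof}

\begin{theorem}\label{thm:small}
Let $\pi:Y\to X$ be a small contraction of length $\ell$.  There is a matrix
factorization of the form \eqref{eq:mf}, where $\Xi$ is a $2\ell\times2\ell$
matrix over $S$ with $\Xi(0)=0$, such that the Grassmann blowups of $\Psi$
and $\Phi$ are $\pi$ and $\sigma\pi$.
\end{theorem}

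\begin{proof}
{\em Step 1: the divisor.}
Since $\cO_C$ is a quotient of $\cO_Y$, we have $H^1(\cO_C)=0$, so
$C\cong\mathbb{P}^1$.  Choose any point $p\in C$, and a function
$t\in\cO_{Y,p}$ which restricts to a local coordinate on $C$ centered at $p$.
The zeros of $t$ on the boundary of a small neighborhood of $p$ form a
compact set disjoint from $C$.  So after $X$ is shrunk, $t$ defines a closed
Cartier divisor $D\subset Y$, which meets $C$ only at $p$ and has
$D\cdot C=1$.  Put
\[
B=H^0(\cO_D)=\cO_{Y,p}/(t).
\]

The ideal of $F$ is a quotient of $\cO_Y^{d+1}$, so $H^0(\cO_F)=\C$ by
Lemma~\ref{lem:coh}(c).  In particular, $\cO_F$ has no nonzero section
supported at $p$.  Thus the finite $\C\{t\}$-module $\cO_{F,p}$ is
torsion-free, hence free, and its rank is $\ell$ by (ii).  It follows that
$B/\fm B=\cO_{F,p}/(t)$ has dimension $\ell$.  Lift a basis to elements
$b_1=1,b_2,\dots,b_\ell$ of $\cO_{Y,p}$.  By Nakayama's lemma, they generate
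$B$ minimally over $R$.

\smallskip
{\em Step 2: the matrix.}
Define $\cK$ by the exact sequence
\begin{equation}\label{eq:K}
0\longrightarrow\cK\longrightarrow\cO_Y^{\ell}
\xrightarrow{\ (b_1,\dots,b_\ell)\ }\cO_D\longrightarrow0 .
\end{equation}
Away from $D$ it equals $\cO_Y^\ell$, and near $D$ it has the basis $te_1$,
$e_2-b_2e_1$, \dots, $e_\ell-b_\ell e_1$.  So $\cK$ is locally free of rank
$\ell$, with determinant $\cO_Y(-D)$.  Put $K=H^0(\cK)$.  Since the $b_i$
generate $B$ and $H^1(\cO_Y)=0$, the cohomology sequence of \eqref{eq:K}
gives
\begin{equation}\label{eq:B}
0\longrightarrow K\longrightarrow R^\ell\longrightarrow B\longrightarrow0
\qquad\text{and}\qquad H^1(\cK)=0 .
\end{equation}
The ring $B$ is Cohen--Macaulay of dimension $d-1$ and is finite over $S$.
It is therefore a torsion $S$-module, of projective dimension one by the
Auslander--Buchsbaum formula.  As $R^\ell\cong S^{2\ell}$, we conclude that
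$K$ is free of rank $2\ell$ over $S$.  Let $\Xi$, $\Phi$, $\Psi$ be the
matrices of Lemma~\ref{lem:mf}, and put $\cE=\cK^\vee$.  By
Lemma~\ref{lem:coh}(b),
\begin{equation}\label{eq:M}
\coker\Psi=\Hom_R(K,R)=H^0(\cE).
\end{equation}
The minimality of the $b_i$ means that $K\subset\fm R^\ell$.  So each $k_i$,
as a section of $\cK$, vanishes at the points of $C-\{p\}$.  The functions
$\Phi_{ij}=m_j(k_i)$ vanish there too, whence $\Xi(0)=0$.

\smallskip
{\em Step 3: the map to the Grassmannian.}
The dual of $\cK\to\cO_Y^\ell$ is an inclusion $\cO_Y^\ell\to\cE$.  Its
cokernel is supported on $D$, which meets $F$ in a single point, so the
cokernel is generated by global sections.  These lift to $\cE$ because
$H^1(\cO_Y)=0$.  Hence $\cE$ is generated by global sections, and by
\eqref{eq:M} it is generated by $m_1,\dots,m_{2\ell}$.  The kernels of the
surjection $\cO_Y^{2\ell}\to\cE$ on fibers define a proper map over $X$,
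\[
h:Y\longrightarrow X\times\Gr(\ell,2\ell).
\]
Over $U$ the matrix $\Psi$ presents $\cE$, again by \eqref{eq:M}, so $h$ is
there the graph of $q\mapsto\im\Psi_q$.  Since $\pi^{-1}(U)$ is dense in $Y$,
the image of $h$ is the Grassmann blowup of $\Psi$.

\smallskip
{\em Step 4: the map is an embedding.}
Let $T$ be a nonempty scheme-theoretic fiber of $h$ over a point $(0,W)$,
where $W\subset\C^{2\ell}$.  Then $T$ is the subscheme of $F$ on which
$W\otimes\cO_Y\to\cE$ vanishes.  In other words, $\cI_T$ is the image of a
map
\[
\cO_Y^{d+1}\oplus(W\otimes\cK)\longrightarrow\cO_Y .
\]
The source has $H^1=0$ by \eqref{eq:B}, so Lemma~\ref{lem:coh}(c) gives
$H^0(\cO_T)=\C$.  Now $\cE$ is trivial on $T$ but has degree $D\cdot C=1$ on
$C$.  Therefore $T$ is finite, and so it is one reduced point.

A proper map is finite over a neighborhood of any point with finite fiber,
and Nakayama's lemma now shows that $\cO_{X\times\Gr}\to h_*\cO_Y$ is
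surjective along $\{0\}\times\Gr(\ell,2\ell)$.  After $X$ is shrunk, $h$ is
thus a closed embedding.  Hence $\pi$ is the Grassmann blowup of $\Psi$, and
by section~\ref{sec:mf}, $\sigma\pi$ is that of $\Phi$.
\end{proof}

Applied to a simple flop, Theorem~\ref{thm:small} gives parts (1) and (2) of
the Main Theorem.  The same two modules serve in every coordinate system,
since $M=H^0(\cE)$ was constructed without coordinates on $X$, and
$M^+\cong\im\Psi$ is its minimal first syzygy.  Applied to $\cY\to\cX$, the
theorem gives the factorization and the two blowups of part (3) over the germ
of $\cX$ at the origin.

\section{The versal case}\label{sec:versal}

Two assertions of part (3) remain: that the factorization can be taken to be
polynomial and valid on all of $\cX$, and that it has the expected value at
$s=0$.

For the first, we make the choices in Step 1 compatible with the
$\C^*$-action.  Let $p\in C$ be a fixed point.  Every point of a normal
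variety with a torus action has an invariant affine neighborhood \cite{Sum},
so the maximal ideal of $p$ has homogeneous generators.  Take $t$ to be one
of these, and take the $b_i$ to be monomials in them.  If $e_i$ is given the
weight of $b_i$, then $K$ is an invariant $S$-submodule of $R^\ell$.

Such a submodule is generated by homogeneous elements.  Indeed, its image in
each finite-dimensional representation $R^\ell/\fm^NR^\ell$ is graded, so by
Krull's intersection theorem the homogeneous components of its elements lie
in $K$ and generate $K$.  We may therefore choose the basis $k_i$ to be
homogeneous.  Then $\Xi_{ij}$ is homogeneous, of weight
$\operatorname{wt}x+\operatorname{wt}k_i-\operatorname{wt}k_j$, and it is a
polynomial because the variables have positive weights.

The factorization is now defined on all of $\cX$.  Its cokernels are free
over $\C[y,z,s]$, hence maximal Cohen--Macaulay, and $\C^*$ acts on its
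Grassmann blowups.  The birational map from $\cY$ to the Grassmann blowup of
$\Psi$ is equivariant, and is an isomorphism over a neighborhood of the
origin.  Every orbit in $\cX$ meets that neighborhood, so the map is an
isomorphism everywhere.  The statement for $\Phi$ follows by applying
$\sigma$.

For the second assertion, let $\mu:\widetilde X_0\to X_0$ be the minimal
resolution, and let $R_0$ be the local ring of $X_0$.  We recall the McKay
correspondence in the form proved in \cite{GSV,AV}.  Every maximal
Cohen--Macaulay $R_0$-module is a direct sum of copies of $R_0$ and of the
Gonzalez-Sprinberg--Verdier modules $M_j$, which are indexed by the vertices.
The rank of $M_j$ is the coefficient of $j$ in the maximal root, and
$\mu^*M_j/(\text{torsion})$ is locally free, of degree $\delta_{ij}$ on the
exceptional curve $E_i$.

The cokernel $N$ of $\Psi|_{s=0}$ is free of rank $2\ell$ over $\C\{y,z\}$,
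so it is a maximal Cohen--Macaulay $R_0$-module of rank $\ell$.  Let
$\nu:\widetilde X_0\to Y_0\subset\cY$ be the natural map.  Step 3 provides a
surjection $\mu^*N\to\nu^*\cE$ between sheaves of the same rank, so
$\mu^*N/(\text{torsion})=\nu^*\cE$.  This bundle has degree one on $E_v$,
which maps isomorphically to $C$, and degree zero on the other $E_i$, which
are contracted.  Hence $N$ is the sum of $M_v$ and a free module.  Since
$M_v$ already has rank $\ell$, we get $N\cong M_v$.  This completes the proof
of the Main Theorem.

\end{document}
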